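# A Short Proof of the Correspondence between Farkas Certificates and Witnessing Subsystems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Farkas certificate proves a multi-objective query in a Markov decision process (MDP) by a solution of linear inequalities. A witnessing subsystem explains the query by a part of the MDP in which it already holds. Baier, Chau and Klüppelholz showed that a set of states induces a witnessing subsystem exactly when it contains the support of a certificate, for reachability and mean-payoff queries of both existential and universal type. We give a short, self-contained proof of all four equivalences. We impose the support condition on the certificate system of the whole MDP, dualize once, and read the dual solution as a scheduler. The proof needs neither a decomposition into maximal end components nor any earlier characterization of achievable or optimal values.

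## 1 Introduction

The answer of a probabilistic model checker is more useful when it comes with evidence. A *certificate* lets an independent program confirm the answer, and a *witnessing subsystem* shows which states are responsible for it. Funke, Jantsch and Baier [6, 8] linked the two notions for a single reachability constraint: witnessing subsystems correspond to supports of certificates.

Baier, Chau and Klüppelholz [1] extended this link to *multi-objective queries*. Their central result is the correspondence for reachability queries ([1, Theorem 2]) and for mean-payoff queries ([1, Theorem 3]). It justifies their mixed-integer programs for minimal subsystems. The approach has since been carried over to ω-regular queries [2].

The proof in [1] has three layers.¹ It first imports linear characterizations of the achievable vectors, from Etessami et al. [5] for reachability and from Brázdil et al. [4] for mean-payoff. It then derives certificates for universal queries by homogenizing these systems and applying Farkas' lemma. Finally, it transfers certificates between a subsystem and the whole MDP. The hardest transfer extends a bias vector to the deleted states. That step takes a second application of Farkas' lemma, maximal end components, and results of Kallenberg [9] on optimal schedulers.

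The purpose of this paper is to replace all three layers by two elementary lemmas and one use of linear programming (LP) duality. Several ingredients are known. Pairs of a recurrent and a transient flow go back to Hordijk and Kallenberg [7, 9]. Schedulers that switch between two memoryless schedulers at a random time are used by Krass and Vrieze [10] and in [4]. Normalizing a flow to obtain a memoryless scheduler is standard [5, 9], and stopping a Markov process in a prescribed distribution is the subject of Rost [13]. A closure argument related to that of Lemma 1 occurs in long-run average control [3]. When no state is deleted, our lemmas essentially reprove the characterization of [4, 7]. What we add is a one-sided form of it that matches the support conditions exactly. Omitted proofs are given in full in the Appendix.

**Contributions.**

- We introduce *lower* and *upper flows*, which bound the payoffs of a subsystem from the two sides. A single scheduler construction serves both (Section 3).
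- We observe that upper flows describe the LP dual of the universal certificates with prescribed support. The mean-payoff correspondence follows without transferring any certificate, for strict and non-strict bounds at once (Theorem 1).
- We obtain the reachability correspondence by specializing the rewards (Theorem 2).

¹ Theorem numbers and comparisons refer to the arXiv version of [1]. The text of the later journal version was not available to us.

## 2 Preliminaries

**Notation and standard facts.** Let $[k]=\{1,\dots,k\}$ with $k\ge1$, and fix $\gtrsim\ \in\{\ge,>\}$. Vectors are compared componentwise, and a relation holds *on $U$* if it holds in the components indexed by $U$. The support $\operatorname{supp}(v)$ is the set of indices where $v$ is positive. Besides Fatou's lemma and bounded convergence, we use three textbook facts.

- **(F1)** If a linear program and its dual are both feasible, then both attain their optima and the optimal values agree [11, Ch. 6].
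- **(F2)** For every real matrix $C$, the convex cone $\{Cy\mid y\ge0\}$ is closed [11, Ch. 6].
- **(F3)** In a finite Markov chain, the time averages of any real function of the state converge almost surely. (This is the ergodic theorem [12, Sect. 1.10], applied in the closed class that the chain enters.)

**Markov decision processes.** An MDP $\mathcal M=(S,Act,s_{in},P)$ has finitely many states and actions, and every state has an enabled action. Let $\mathcal E$ be the set of enabled state-action pairs and $\delta\in\mathbb R^S$ the Dirac vector of $s_{in}$. We regard the transition function $P$ as an $\mathcal E\times S$ matrix. Let $D$ be the $\mathcal E\times S$ matrix with $D((s,a),s')=1$ if $s=s'$ and $0$ otherwise, and put
$$B=D-P.$$
For $y\in\mathbb R^{\mathcal E}_{\ge0}$, the vectors $D^\top y$ and $P^\top y$ give the outflow and the inflow of each state. Since $B\mathbf 1=0$, the entries of $B^\top y$ sum to zero. We write $\operatorname{state-supp}(y)=\operatorname{supp}(D^\top y)$. An *end component* (EC) is a nonempty set of pairs that forms a strongly connected sub-MDP.

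**Schedulers and mean-payoff.** A scheduler $\sigma$ maps each finite path to a distribution over the enabled actions. A rule that uses private random memory also defines a scheduler with the same measure on paths, by conditioning on the path seen so far.

Reward vectors $r_1,\dots,r_k\in\mathbb R^{\mathcal E}$ form the columns of a matrix $R$, and $r_{\min}(i)$ is the least entry of $r_i$. For a path $s_0a_0s_1a_1\dots$, we write $\underline{\mathsf{MP}}(r_i)$ and $\overline{\mathsf{MP}}(r_i)$ for the lower and upper limit of $\frac1n\sum_{t<n}r_i(s_t,a_t)$. The events $\lozenge U$ and $\square U$ say that $U$ is visited at some time and at all times, respectively.

**Subsystems.** The subsystem $\mathcal M_U$ induced by $U\subseteq S$ keeps the states of $U$ with all their actions. Every transition that leaves $U$ is redirected to a new absorbing state $\bot$, where the $i$th reward is $r_{\min}(i)$. If $s_{in}\notin U$, we let $\mathcal M_U$ start in $\bot$.

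**Multi-objective queries.** Fix bounds $\lambda\in\mathbb R^k$. An $(\exists,\land)$-query asks for one scheduler that meets all $k$ bounds. A $(\forall,\lor)$-query asks that every scheduler meet at least one of them.

## 3 Certificates and Witnesses for MP-Queries

We treat mean-payoff first, since reachability will be a special case.

**Farkas certificates for MP-queries.** We recall the certificates of [1] in matrix form. The set $\mathcal H^{\mathsf{MP}}$ consists of all $(x,y,w)\in\mathbb R^{\mathcal E}_{\ge0}\times\mathbb R^{\mathcal E}_{\ge0}\times\mathbb R^S_{\ge0}$ with
$$B^\top y+D^\top x+w=\delta,\qquad B^\top x=0,\qquad R^\top x+(\mathbf 1^\top w)\,r_{\min}\gtrsim\lambda .$$
The set $\mathcal F^{\mathsf{MP}}$ consists of all $(g,b,z)\in\mathbb R^S\times\mathbb R^S\times\mathbb R^k_{\ge0}$ with
$$Bg\le0,\qquad Dg+Bb\le Rz,\qquad g\ge(r_{\min}^\top z)\mathbf 1,\qquad \mathbf 1^\top z=1,\qquad g(s_{in})\gtrsim\lambda^\top z .$$

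**Flows and schedulers.** Fix $U\subseteq S$. For the next two lemmas assume $r_{\min}=0$, so that all rewards are nonnegative and $\bot$ pays nothing.

A run of $\mathcal M_U$ is a run of $\mathcal M$ that is sent to $\bot$ when it first leaves $U$. Thus every scheduler $\sigma$ of $\mathcal M$ acts on $\mathcal M_U$. Every scheduler of $\mathcal M_U$ arises in this way, up to its irrelevant choices in $\bot$. The expected lower and upper mean-payoffs of $\sigma$ in $\mathcal M_U$ are
$$\underline m_i(\sigma)=\mathbb E^\sigma_{\mathcal M}\big[1_{\square U}\cdot\underline{\mathsf{MP}}(r_i)\big],\qquad
\overline m_i(\sigma)=\mathbb E^\sigma_{\mathcal M}\big[1_{\square U}\cdot\overline{\mathsf{MP}}(r_i)\big].$$
We can therefore work in $\mathcal M$ throughout.

**Definition 1.** A *flow* is a pair $x,y\in\mathbb R^{\mathcal E}_{\ge0}$ with $B^\top x=0$. It is

- *lower* if $\operatorname{state-supp}(x)\cup\operatorname{state-supp}(y)\subseteq U$ and $B^\top y+D^\top x\le\delta$;
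- *upper* if $B^\top y+D^\top x\ge\delta$ on $U$.

An upper flow may pass through deleted states. This freedom is what will remove the need to extend a bias vector from $U$ to $S$.

**Lemma 1 (From schedulers to flows).** *For every scheduler $\sigma$ there is a flow $(x,y)$, both lower and upper, with $\underline m(\sigma)\le R^\top x\le\overline m(\sigma)$.*

*Proof (Sketch).* Take for $x$ a limit point of the expected average frequencies in the subsystem. The vector $y$ comes from (F2).

**Lemma 2 (From flows to schedulers).** *For every flow $(x,y)$ there is a scheduler $\sigma$ such that*

*(i) $\underline m(\sigma)\ge R^\top x$ if the flow is lower;*

*(ii) $\overline m(\sigma)\le R^\top x$ if the flow is upper.*

*Proof (Sketch).* Follow $y$, leave it at random in states whose inflow exceeds their outflow, and then follow $x$ forever.

**Witnessing subsystems for MP-queries.** The rewards are now arbitrary again. When $\gtrsim$ is $\ge$, the following statement is [1, Theorem 3].

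**Theorem 1 (Certificates and subsystems for mean-payoff).** *Let $U\subseteq S$.*

*(i) We have $\exists\sigma\,.\,\bigwedge_{i}\mathbb E^\sigma_{\mathcal M_U}[\underline{\mathsf{MP}}(r_i)]\gtrsim\lambda_i$ if and only if some $(x,y,w)\in\mathcal H^{\mathsf{MP}}$ has $\operatorname{state-supp}(x)\cup\operatorname{state-supp}(y)\subseteq U$.*

*(ii) We have $\forall\sigma\,.\,\bigvee_{i}\mathbb E^\sigma_{\mathcal M_U}[\overline{\mathsf{MP}}(r_i)]\gtrsim\lambda_i$ if and only if some $(g,b,z)\in\mathcal F^{\mathsf{MP}}$ has $\operatorname{supp}\big(g-(r_{\min}^\top z)\mathbf 1\big)\subseteq U$.*

*Proof.* Subtract $r_{\min}(i)$ from $r_i$ and from $\lambda_i$, and subtract $(r_{\min}^\top z)\mathbf 1$ from $g$. This preserves the queries and the certificate conditions. For $\mathcal H^{\mathsf{MP}}$, note that summing the first equation gives $\mathbf 1^\top x+\mathbf 1^\top w=1$. So we may assume $r_{\min}=0$.

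(i) Now $w$ is only a slack variable. A certificate supported in $U$ is therefore the same as a lower flow with $R^\top x\gtrsim\lambda$. Lemma 1 gives "only if" and Lemma 2(i) gives "if".

(ii) Consider the linear programs
$$\begin{aligned}
\text{(P)}\quad&\max\ \delta^\top g-\lambda^\top z&&\text{s.t.}\quad Bg\le0,\quad Dg+Bb\le Rz,\quad \mathbf 1^\top z=1,\\
&&&\phantom{\text{s.t.}}\quad g\ge0,\quad g=0\text{ on }S\setminus U,\quad z\ge0;\\[1mm]
\text{(D)}\quad&\min\ \theta&&\text{s.t.}\quad (x,y)\text{ is an upper flow},\quad R^\top x\le\lambda+\theta\mathbf 1 .
\end{aligned}$$
They are dual to each other. Indeed, give the three constraints in the first line of (P) the multipliers $y\ge0$, $x\ge0$ and $\theta\in\mathbb R$. The variables $g(s)\ge0$ with $s\in U$ yield $B^\top y+D^\top x\ge\delta$ on $U$. The free vector $b$ yields $B^\top x=0$, and $z\ge 0$ yields $R^\top x\le\lambda+\theta\mathbf 1$.

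Program (P) is feasible with $g=b=0$, and (D) is feasible by Lemma 1. By (F1), both attain a common value $\theta^*$. Hence a certificate supported in $U$ exists if and only if $\theta^*\gtrsim0$.

By Lemma 1, every scheduler satisfies $\max_i(\overline m_i(\sigma)-\lambda_i)\ge\theta^*$. Lemma 2(ii), applied to an optimal solution of (D), gives a scheduler for which equality holds. Thus
$$\theta^*=\min_\sigma\max_{i\in[k]}\big(\overline m_i(\sigma)-\lambda_i\big),$$
with the minimum attained. So the query, too, holds if and only if $\theta^*\gtrsim0$. ∎

The case $U=S$ shows that the certificates are sound and complete for $\mathcal M$ itself. Since the support conditions weaken as $U$ grows, a query that holds in $\mathcal M_U$ also holds in $\mathcal M$.

## 4 Certificates and Witnesses for Reach-Queries

Suppose that $S$ is the disjoint union of a set $S_0\ni s_{in}$ and a set $F$ of absorbing states, and let $G_1,\dots,G_k\subseteq F$ be target sets. Let $\mathcal E_0$ be the set of pairs whose state lies in $S_0$. The MDP is *EC-free* if no EC contains a state of $S_0$.

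**Farkas certificates for Reach-queries.** Let $A$ be the restriction of $B$ to $\mathcal E_0\times S_0$, and let $T((s,a),i)=\sum_{f\in G_i}P(s,a,f)$ for $(s,a)\in\mathcal E_0$. The certificates of [1] are
$$\begin{aligned}
\mathcal H&=\{\,y_0\in\mathbb R^{\mathcal E_0}_{\ge0}\mid A^\top y_0\le\delta|_{S_0},\ \ T^\top y_0\gtrsim\lambda\,\},\\
\mathcal F&=\{\,(p,z)\in\mathbb R^{S_0}\times\mathbb R^k_{\ge0}\mid Ap\le Tz,\ \ p(s_{in})\gtrsim\lambda^\top z\,\},
\end{aligned}$$
where $z\neq0$ is also required if $\gtrsim$ is $\ge$.

**Witnessing subsystems for Reach-queries.** Subsystems retain the absorbing states, so the subsystem belonging to $S'\subseteq S_0$ is $\mathcal M_U$ with $U=S'\cup F$. The next statement is [1, Theorem 2]. We do not need the standing assumption of [1] that every state can reach $F$.

**Theorem 2 (Certificates and subsystems for reachability).** *Let $S'\subseteq S_0$ and $U=S'\cup F$.*

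*(i) We have $\exists\sigma\,.\,\bigwedge_i\Pr^\sigma_{\mathcal M_U}(\lozenge G_i)\gtrsim\lambda_i$ if and only if some $y_0\in\mathcal H$ has $\operatorname{state-supp}(y_0)\subseteq S'$.*

*(ii) If $\mathcal M$ is EC-free, we have $\forall\sigma\,.\,\bigvee_i\Pr^\sigma_{\mathcal M_U}(\lozenge G_i)\gtrsim\lambda_i$ if and only if some $(p,z)\in\mathcal F$ has $p\ge0$ and $\operatorname{supp}(p)\subseteq S'$.*

*Proof (Sketch).* Let $r_i$ be the indicator of $G_i$, and restrict the certificates of Theorem 1 to $S_0$. EC-freeness is needed only for the "if" direction of (ii), where there is no bias vector.

## 5 Conclusion

We have derived the correspondence between Farkas certificates and witnessing subsystems from a translation between schedulers and flows and a single pair of dual linear programs. The certificates are unchanged, so the proof directly supports the algorithms of [1] for minimal subsystems. It would be interesting to know whether the same direct dualization also shortens the treatment of ω-regular queries in [2].

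## A Proofs for Section 3

**Proof of Lemma 1.** Let $\mu_t(s,a)$ be the probability under $\sigma$ that $s_0,\dots,s_t\in U$ and $(s_t,a_t)=(s,a)$. On $U$ we have $D^\top\mu_0=\delta$ and $D^\top\mu_{t+1}=P^\top\mu_t$. Telescoping gives, for all $n\ge0$,
$$B^\top(\mu_0+\dots+\mu_{n-1})=\delta-D^\top\mu_n\qquad\text{on }U.\tag{1}$$
Let $x$ be a limit point of the bounded sequence $x_n=\frac1n\sum_{t<n}\mu_t$. Clearly $\operatorname{state-supp}(x)\subseteq U$. Dividing (1) by $n$ shows that $B^\top x=0$ on $U$. Outside $U$ we have $B^\top x=-P^\top x\le0$. As the entries of $B^\top x$ sum to zero, $B^\top x=0$ everywhere.

By (1), every vector $(\delta-D^\top\mu_n)|_U$ lies in the cone
$$\{(B^\top y)|_U\ \mid\ y\ge0,\ \operatorname{state-supp}(y)\subseteq U\}.$$
This cone is convex, and it is closed by (F2). It therefore contains the averages $(\delta-D^\top x_n)|_U$ and their limit point $(\delta-D^\top x)|_U$. So there is $y\ge0$ with $\operatorname{state-supp}(y)\subseteq U$ and $B^\top y+D^\top x=\delta$ on $U$. Outside $U$ the left-hand side equals $-P^\top y\le0\le\delta$. Thus $(x,y)$ is both lower and upper.

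Finally, $r_i^\top x_n$ is the expectation of $\frac1n\sum_{t<n}r_i(s_t,a_t)\,1_{\{s_0,\dots,s_t\in U\}}$. These random variables are uniformly bounded. Their lower and upper limits are $1_{\square U}\cdot\underline{\mathsf{MP}}(r_i)$ and $1_{\square U}\cdot\overline{\mathsf{MP}}(r_i)$. Fatou's lemma gives $\underline m_i(\sigma)\le r_i^\top x\le\overline m_i(\sigma)$. ∎

**Proof of Lemma 2.** Put $w=\max(\delta-B^\top y,\,0)$, componentwise, and $v=D^\top y+w$. Then $v\ge\delta+P^\top y$. The scheduler $\sigma$ has two phases.

*Phase 1.* In state $s$, play $a$ with probability $y(s,a)/v(s)$. With the remaining probability $w(s)/v(s)$, switch to phase 2 before moving. If $v(s)=0$, switch at once.

Let $f_n(s)$ be the expected number of times $t<n$ at which $s_t=s$ and no switch has occurred before time $t$. We claim that $f_n\le v$, which is clear for $n=0$. If $f_n\le v$, then the expected number of phase-1 plays of $(s,a)$ before time $n$ is at most $y(s,a)$. Hence $f_{n+1}\le\delta+P^\top y\le v$.

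So phase 1 visits each state $s$ at most $v(s)$ times in expectation. The switch therefore occurs almost surely, and the distribution $\nu$ of the state in which it occurs satisfies
$$\nu\le w.\tag{2}$$

*Phase 2.* In $s\in\operatorname{state-supp}(x)$, play $a$ with probability $x(s,a)/(D^\top x)(s)$. In any other state, play some fixed action.

By (F3), the averages of $r_i$ converge almost surely under this memoryless scheduler. Let $h_i(s)\ge0$ be the expected limit when starting in $s$. The equation $P^\top x=D^\top x$ has two consequences. First, phase 2 never leaves $\operatorname{state-supp}(x)$ once it is there. Second, if phase 2 is started with the (unnormalized) distribution $D^\top x$, then the state-action pair has distribution $x$ at every time. Bounded convergence gives
$$\sum_{s\in S}(D^\top x)(s)\,h_i(s)=r_i^\top x.\tag{3}$$
Mean-payoff does not depend on a finite prefix. So the runs that switch in $s$ contribute $\nu(s)h_i(s)$ to the expectation of both $\underline{\mathsf{MP}}(r_i)$ and $\overline{\mathsf{MP}}(r_i)$ in $\mathcal M$.

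(i) For a lower flow, $w=\delta-B^\top y\ge D^\top x$. The entries of $w$ then sum to $1$, as do those of $\nu$, so (2) forces $\nu=w\ge D^\top x$. A run that switches in $\operatorname{state-supp}(x)$ lies in $\square U$: phase 1 moves only from states in $\operatorname{state-supp}(y)\subseteq U$, and phase 2 stays in $\operatorname{state-supp}(x)\subseteq U$. As rewards are nonnegative, (3) gives
$$\underline m_i(\sigma)\ge\sum_{s\in\operatorname{state-supp}(x)}\nu(s)h_i(s)\ge r_i^\top x .$$

(ii) For an upper flow, $w\le D^\top x$ on $U$. A run in $\square U$ switches in $U$. As rewards are nonnegative, (2) and (3) give
$$\overline m_i(\sigma)\le\sum_{s\in U}\nu(s)h_i(s)\le r_i^\top x .$$
∎

## B Proofs for Section 4

**Proof of Theorem 2.** Put $r_i(s,a)=1$ if $s\in G_i$ and $r_i(s,a)=0$ otherwise. Then $r_{\min}=0$, and $\underline m_i(\sigma)=\overline m_i(\sigma)=\Pr^\sigma_{\mathcal M_U}(\lozenge G_i)$. The rows of $B$ outside $\mathcal E_0$ vanish. So for $y\in\mathbb R^{\mathcal E}$ with restriction $y_0$ to $\mathcal E_0$, we have
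$$B^\top y=A^\top y_0\ \text{ on }S_0,\qquad (B^\top y)(f)=-y_0[f]\ \text{ for }f\in F,\tag{4}$$
where $y_0[f]=\sum_{(s,a)\in\mathcal E_0}y_0(s,a)P(s,a,f)$. Note that $(T^\top y_0)(i)=\sum_{f\in G_i}y_0[f]$.

(i) By Theorem 1(i), the query holds if and only if some lower flow $(x,y)$ has $R^\top x\gtrsim\lambda$. For such a flow, (4) gives $A^\top y_0\le\delta|_{S_0}$ and $(D^\top x)(f)\le y_0[f]$ for $f\in F$. Hence $T^\top y_0\ge R^\top x\gtrsim\lambda$, and $y_0$ is a certificate supported in $S'$.

Conversely, extend a certificate $y_0$ supported in $S'$ by zeros to $y$. Let $x$ put mass $y_0[f]$ on one pair of each $f\in F$ and vanish elsewhere. By (4), $(x,y)$ is a lower flow, and $R^\top x=T^\top y_0\gtrsim\lambda$.

(ii) Given $p\in\mathbb R^{S_0}$ and $z\ge0$, extend $p$ to $\hat p\in\mathbb R^S$ by $\hat p(f)=\sum_{i:\,f\in G_i}z(i)$ for $f\in F$. Then $B\hat p$ equals $Ap-Tz$ on $\mathcal E_0$ and vanishes elsewhere. Moreover, $D\hat p=Rz$ outside $\mathcal E_0$.

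Suppose that the query holds. Take $(g,b,z)$ from Theorem 1(ii) and let $p=g|_{S_0}$. Then $p\ge0$, $\operatorname{supp}(p)\subseteq S'$, $z\ne0$ and $p(s_{in})\gtrsim\lambda^\top z$. The rows of $Dg+Bb\le Rz$ outside $\mathcal E_0$ say that $g\le\hat p$ on $F$. Therefore $Ap-Tz=B\hat p\le Bg\le0$ on $\mathcal E_0$, and $(p,z)\in\mathcal F$.

Conversely, let $(p,z)\in\mathcal F$ with $p\ge0$ and $\operatorname{supp}(p)\subseteq S'$. Fix a scheduler $\sigma$ and take its flow $(x,y)$ from Lemma 1, so that $r_i^\top x=\Pr^\sigma_{\mathcal M_U}(\lozenge G_i)$.

Because $B^\top x=0$, every successor of a pair in $\operatorname{supp}(x)\cap\mathcal E_0$ lies in $\operatorname{state-supp}(x)$. By (4) applied to $x$, it also lies outside $F$. If there were any such pairs, they would form a sub-MDP inside $S_0$, and a bottom strongly connected component of it would be an EC. Hence $x$ vanishes on $\mathcal E_0$, and $x^\top D\hat p=x^\top Rz$.

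The flow is upper, $\hat p$ is nonnegative and vanishes outside $U$, and $B\hat p\le0$. Thus
$$p(s_{in})=\delta^\top\hat p\ \le\ y^\top B\hat p+x^\top D\hat p\ \le\ x^\top Rz=\sum_{i}z(i)\Pr\nolimits^\sigma_{\mathcal M_U}(\lozenge G_i).$$
It follows that $\sum_i z(i)\big(\Pr^\sigma_{\mathcal M_U}(\lozenge G_i)-\lambda_i\big)\gtrsim0$. Since $z\ge0$, with $z\ne0$ in the non-strict case, some $i$ satisfies $\Pr^\sigma_{\mathcal M_U}(\lozenge G_i)\gtrsim\lambda_i$. ∎
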